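# Pathfinding in Self-Deleting Graphs by Interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we revisit the search for short paths in self-deleting graphs, where a visit to a vertex $v$ destroys a prescribed set $f(v)$ of edges. Dvořák, Knop, Opler, Pokorný, Suchý, and Szilágyi proved that the problem is FPT parameterized by the number $k$ of vertices of the path and the maximum size $\mu$ of a set $f(v)$. Their proof uses color-coding, derandomized by perfect hash families or splitters.

We give a short proof that needs only Lagrange interpolation in one variable. The resulting algorithm is deterministic and runs in $2^{O(k\log\mu)}(n+m)$ time. This implies all three running times of Dvořák et al. and gives the deterministic bound that they conjectured. We also derive their FPT results for structural parameters combined with $\mu$.

## 1 Introduction

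A vehicle that digs or harvests as it moves may block routes that it would need later. Carmesin et al. [4] model this by a *self-deleting graph*, in which each vertex $v$ comes with a set $f(v)$ of edges that cannot be used once $v$ has been visited. The usual shortest-path algorithms fail in this model, since two walks to the same vertex can leave different edges available.

Dvořák et al. [5] showed that even reachability is NP-hard when every vertex deletes at most one edge. They also showed that finding a valid $s$-$t$ path on at most $k$ vertices is W[1]-complete parameterized by $k$. Their main algorithmic theorem says that the latter problem, Shortest Self-Deleting $s$-$t$-path, is FPT parameterized by $k$ and the maximum size $\mu$ of a deletion set together. This theorem is our subject; we do not revisit their hardness or kernelization results.

**Related work.** The only earlier proof that we know of is the one in [5, Section 4.3], which uses color-coding [1]. It introduces an edge-colored variant of the problem, relates three kinds of well-colored paths, and solves the variant by a search in a state graph. Three sources of colorings then give three running times:

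- random colorings give $2^{O(k\log\mu)}(n+m)\ln\frac1\varepsilon$ with error probability $\varepsilon$;
- perfect hash families [10] give $2^{O(k\mu)}(n+m)\log n$;
- splitters [1, 10] give $2^{O(k\log(k\mu))}(n+m)\log n$.

In [5, Section 6], the authors conjecture that $2^{O(k\log\mu)}\operatorname{poly}(n)$ time is attainable deterministically.

Our proof belongs to the algebraic approach to path problems of Koutis [8] and Williams [11], in which one sums over all walks a weight that vanishes on the unwanted ones. The idea of squaring the weight to prevent cancellation is taken from Brand, Dell, and Husfeldt [3], who sum squared Vandermonde determinants in an exterior algebra. Expressing disjointness of two sets by a product of differences appears in Blokhuis's proof [2] of the two families theorem of Bollobás. The algorithmic versions of that theorem, known as representative families [7, 9], are another standard way to compress dynamic programs of this kind. We use no result from these papers.

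**Our results.** In Section 3.1, we prove that Shortest Self-Deleting $s$-$t$-path can be solved deterministically in $2^{O(k\log\mu)}(n+m)$ time (Theorem 3.3). We start from the obvious dynamic program, which remembers the edges that the walk is still going to use. With suitable weights, its entries are polynomials of degree at most $2\mu k$ in the *number* of each remembered edge. Hence it suffices to store them for the numbers $0,1,\dots,2\mu k$, however many edges the graph has.

This one observation replaces the colored problem, the probability estimate, and both derandomizations, together with the hash families on which they rely.

In Section 3.2, we deduce the algorithms for structural parameters and $\mu$ combined. In particular, we obtain deterministic time $2^{O(\operatorname{vcn}\log\mu)}(n+m)$ for the vertex cover number $\operatorname{vcn}$, which answers the question on this parameter that closes [5].

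## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$. For a multiset $X$, the multiset $X+x$ contains one more copy of $x$. Sizes of multisets and products over them respect multiplicities. An empty product equals $1$.

**Self-deleting graphs.** Throughout, $G=(V,E)$ is a simple undirected graph with $n$ vertices and $m$ edges, and $f\colon V\to 2^E$. To keep $\log\mu$ positive, we put $\mu=\max\{2,\max_v|f(v)|\}$.

A walk on $i$ vertices is a sequence $(v_1,e_1,v_2,\dots,e_{i-1},v_i)$ with $e_j=\{v_j,v_{j+1}\}\in E$; repetitions are allowed. It is *$f$-conforming* if $e_h\notin f(v_j)$ whenever $j\le h$. Given $(G,f)$ and $s,t\in V$, Self-Deleting $s$-$t$-path asks whether an $f$-conforming $s$-$t$ path exists. Shortest Self-Deleting $s$-$t$-path asks whether there is one on at most $k$ vertices.

Cutting out the part of a walk between two visits to the same vertex keeps it $f$-conforming. We may therefore look for walks instead of paths.

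**Interpolation.** Every polynomial $g$ of degree at most $d$ satisfies Lagrange's formula

$$
g(x)=\sum_{c=0}^{d}L_c(x)\,g(c),\qquad\text{where}\quad
L_c(x)=\prod_{\substack{0\le b\le d\\ b\ne c}}\frac{x-b}{c-b}=\binom{x}{c}\binom{d-x}{d-c}.
$$

The last expression shows that $L_c(x)$ is an integer for every integer $x$.

**Model of computation.** Running times refer to the usual word RAM. Long integers are stored in blocks of $\Theta(\log n)$ bits, and we account for the cost of arithmetic on them.

The proof of the statement marked with $\star$, which concerns only structural parameters, is in the appendix.

## 3 Parameterized algorithms

### 3.1 FPT algorithm for $k$ and $\mu$

Number the edges $1,\dots,m$ and identify each edge with its number. For a vertex $v$ and a finite multiset $X$ of integers, let

$$
p_v(X)=\prod_{x\in X}\ \prod_{a\in f(v)}(x-a)^2 .
$$

This is zero if $v$ deletes an element of $X$, and positive otherwise. We apply this test at each vertex of a walk to the edges that come after it. In the following definition, one should think of $X$ as the edges to be used after the walk ends.

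**Definition 3.1.** The *weight* of a walk $W=(v_1,e_1,\dots,e_{i-1},v_i)$ with respect to $X$ is

$$
w(W,X)=\prod_{j=1}^{i}p_{v_j}(X+e_j+\dots+e_{i-1}),
$$

where the factor for $j=i$ is $p_{v_i}(X)$. We let $T_i(v,X)$ be the sum of $w(W,X)$ over all $s$-$v$ walks $W$ on $i$ vertices, whether $f$-conforming or not.

**Lemma 3.2.** *Let $d=2\mu k$. The following holds for every $i\in[k]$, every $v\in V$, and every finite multiset $X$ of integers.*

1. *$T_i(t,\emptyset)>0$ if and only if there is an $f$-conforming $s$-$t$ walk on $i$ vertices.*
2. *$T_1(v,X)$ equals $p_s(X)$ if $v=s$ and $0$ otherwise, and*
$$
T_{i+1}(v,X)=p_v(X)\sum_{e=\{u,v\}\in E}T_i(u,X+e). \tag{1}
$$
3. *For every edge $e$,*
$$
T_i(v,X+e)=\sum_{c=0}^{d}L_c(e)\,T_i(v,X+c). \tag{2}
$$

*Proof.*

1. The weight $w(W,\emptyset)$ is positive if $W$ is $f$-conforming, and zero otherwise.
2. The only walk on one vertex that starts in $s$ is $(s)$. An $s$-$v$ walk on $i+1$ vertices is, in a unique way, an $s$-$u$ walk $W$ on $i$ vertices followed by an edge $e=\{u,v\}$. By definition, its weight with respect to $X$ is $w(W,X+e)\,p_v(X)$.
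3. As a function of $x$, each of the $i$ factors of $w(W,X+x)$ is a polynomial of degree at most $2\mu$. Hence $T_i(v,X+x)$ is a polynomial in $x$ of degree at most $2\mu i\le d$, and Lagrange's formula applies. ∎

**Theorem 3.3.** *Shortest Self-Deleting $s$-$t$-path can be solved deterministically in $2^{O(k\log\mu)}(n+m)$ time.*

*Proof.* Let $d=2\mu k$. For $i=1,\dots,k$ in turn, we compute $T_i(v,X)$ for all vertices $v$ and all multisets $X$ of at most $k-i$ numbers from $\{0,\dots,d\}$. Lemma 3.2 gives the entries for $i=1$. To compute $T_{i+1}(v,X)$, we use (1) and evaluate each summand $T_i(u,X+e)$ by (2). This needs only the entries $T_i(u,X+c)$ with $0\le c\le d$, which are already known. We accept if and only if $T_i(t,\emptyset)>0$ for some $i\in[k]$. This is correct by the first part of the lemma.

It remains to bound the running time. The number of multisets of at most $k-1$ numbers from $\{0,\dots,d\}$ is

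$$
\binom{d+k}{k-1}\le\binom{d+k}{k}\le\left(\frac{3(d+k)}{k}\right)^{k}\le(9\mu)^k .
$$

For fixed $i$ and $X$, the entries for all vertices take $(\mu k)^{O(1)}(n+m)$ arithmetic operations and table lookups in total, including the evaluation of $p_v(X)$ and $L_c(e)$.

Put $M=n+m+d$. A table entry is a sum of at most $M^k$ weights, each at most $M^{2\mu k^2}$. The numerator and denominator of $L_c(e)$ have absolute value at most $M^d$. Thus all integers in the computation have $O(\mu k^2\log M)$ bits, so they occupy $(\mu k)^{O(1)}$ words, and an operation on them takes $(\mu k)^{O(1)}$ time. The total is

$$
(9\mu)^k(\mu k)^{O(1)}(n+m)=2^{O(k\log\mu)}(n+m). \qquad ∎
$$

Since $k\log\mu\le\min\{k\mu,\ k\log(k\mu)\}$, Theorem 3.3 implies the randomized bound and both deterministic bounds of [5].

### 3.2 Structural parameters and $\mu$ combined

To solve Self-Deleting $s$-$t$-path, it now suffices to bound the length of a shortest solution. Here we follow the strategy of [5, Section 4.4]. We assume that an upper bound $\alpha\ge2$ on the structural parameter comes with the input; no decomposition is needed. The parameters are defined in Appendix A.

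For the dense parameters, the length bound comes from the fact that a long path forces many edges. Up to constants, the next lemma is due to Dvořák et al. [6]. We include a proof to keep the paper self-contained.

**Lemma 3.4 ($\star$).** *Let $\alpha\ge2$ and $\beta\ge1$. Let $H$ be a graph with $r$ vertices, at most $\beta r$ edges, and a Hamiltonian path.*

- *(a) If the maximum induced matching, neighborhood diversity, or cluster vertex deletion number of $H$ is at most $\alpha$, then $r=O(\alpha\beta)$.*
- *(b) If $H$ has modular-width at most $\alpha$, then $r\le(2\alpha)^{2\beta}$. If it has distance to cograph at most $\alpha$, then $r\le(2\alpha+1)4^{2\beta}$.*
- *(c) If $H$ has a tree-model of depth $\alpha$ with $c$ colors, then $r\le(9c^4(\beta+1))^{2^\alpha}$.*

**Corollary 3.5.** *Self-Deleting $s$-$t$-path is FPT parameterized by $\mu$ together with any parameter $\alpha$ in the following table. It can be solved deterministically in the stated time.*

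| parameter $\alpha$ | vertices of a shortest solution | running time |
|---|---|---|
| vertex cover number | $2\alpha+1$ | $2^{O(\alpha\log\mu)}(n+m)$ |
| vertex integrity | $\alpha^2+2\alpha$ | $2^{O(\alpha^2\log\mu)}(n+m)$ |
| treedepth | $2^\alpha$ | $2^{O(2^\alpha\log\mu)}(n+m)$ |
| maximum induced matching, neighborhood diversity, cluster vertex deletion number | $O(\alpha\mu)$ | $2^{O(\alpha\mu\log\mu)}(n+m)$ |
| modular-width | $\alpha^{O(\mu)}$ | $2^{\alpha^{O(\mu)}}(n+m)$ |
| distance to cograph | $\alpha2^{O(\mu)}$ | $2^{\alpha2^{O(\mu)}}(n+m)$ |
| shrub-depth (with $c$ colors) | $(c\mu)^{O(2^\alpha)}$ | $2^{(c\mu)^{O(2^\alpha)}}(n+m)$ |

*Proof.* By Theorem 3.3, we only need to verify the upper bounds in the middle column. Removing at most $\alpha$ vertices from a path leaves at most $\alpha+1$ subpaths, which gives the first two rows. A path of treedepth at most $\alpha$ has a vertex whose removal leaves at most two paths of treedepth at most $\alpha-1$. By induction, it has at most $2^\alpha-1$ vertices.

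For the other rows, let $P$ be a shortest $f$-conforming $s$-$t$ path, with $r$ vertices, and let $H=G[V(P)]$. Each edge of $H$ outside $P$ is deleted by some vertex of $P$, or else it would give a shorter solution. Hence $H$ has at most $(\mu+1)r$ edges. None of the parameters increases when we pass to an induced subgraph, so Lemma 3.4 applies with $\beta=\mu+1$. ∎

## 4 Conclusion and open problems

We showed that the tractability of Shortest Self-Deleting $s$-$t$-path for $k$ and $\mu$ follows from one recurrence over walks and Lagrange's formula. The running time conjectured in [5] is reached without any pseudorandom object.

The best dependence on the dense parameters remains open. On cliques, Corollary 3.5 gives $2^{O(\mu\log\mu)}(n+m)$ time, while a dedicated algorithm in [5] runs in $2^{O(\mu)}n^2$ time. Is $2^{O(\alpha\mu)}\operatorname{poly}(n)$ time possible when $\alpha$ is the neighborhood diversity or the cluster vertex deletion number?

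## A Additional preliminaries

The *vertex cover number*, the *cluster vertex deletion number*, and the *distance to cograph* are the least numbers of vertices whose removal leaves, respectively, an edgeless graph, a disjoint union of cliques, and a cograph. The *vertex integrity* is at most $\alpha$ if removing some set of at most $\alpha$ vertices leaves components with at most $\alpha$ vertices each. The empty graph has *treedepth* $0$. A graph has treedepth at most $\alpha$ if one can remove a vertex from each component so that the rest has treedepth at most $\alpha-1$.

The parameter *maximum induced matching* is the largest number of edges of a $1$-regular induced subgraph. Vertices $u,v$ are *twins* if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$, and the *neighborhood diversity* is the number of twin classes.

A *module* is a nonempty vertex set $U$ such that each vertex outside $U$ is adjacent to all of $U$ or to none of it. For $\alpha\ge2$, a graph has *modular-width* at most $\alpha$ if every induced subgraph on at least two vertices can be partitioned into at least $2$ and at most $\alpha$ of its modules. The *cographs* are the graphs satisfying this for $\alpha=2$.

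A *tree-model* of depth $h$ with $c$ colors is a rooted tree whose leaves all lie at depth $h$ and are the vertices of the graph. Each leaf has one of $c$ colors, and adjacency of two vertices depends only on their colors and their distance in the tree. A class has *shrub-depth* at most $h$ if, for some fixed $c$, all its members have such a model.

## B Omitted material from Section 3.2

The use of Turán's theorem and the ways of cutting the path below follow [6]; the counting is condensed.

*Proof of Lemma 3.4.* Let $P$ be a Hamiltonian path of $H$. The bounds are trivial for $r=1$, so let $r\ge2$.

**(a)** Form an auxiliary graph on the $r-1$ edges of $P$, in which two of them are adjacent if an edge of $H$ joins an endpoint of one to an endpoint of the other. Its independent sets are induced matchings of $H$. Each edge of $H$ creates at most four adjacencies, so the average degree is at most $8\beta r/(r-1)\le16\beta$.

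By Turán's theorem, a graph with $N$ vertices and average degree $\delta$ has an independent set of size at least $N/(\delta+1)$. Thus $H$ has an induced matching with at least $(r-1)/(16\beta+1)$ edges. This settles the first parameter.

Two edges of an induced matching cannot meet the same twin class, which settles neighborhood diversity. Finally, suppose that $|S|\le\alpha$ and that $H-S$ is a disjoint union of cliques. Since $P$ is Hamiltonian, there are at most $\alpha+1$ cliques. An induced matching has at most one edge inside each of them and at most $\alpha$ edges meeting $S$, so at most $2\alpha+1$ edges in total.

**(b)** We show by induction on the number of vertices that every graph $H$ with a Hamiltonian path and modular-width at most $\alpha$ satisfies

$$
\sum_{v\in V(H)}(2\alpha)^{-\deg_H v}\le1. \tag{3}
$$

This is clear for one vertex. Otherwise, partition $H$ into at least $2$ and at most $\alpha$ modules. Let $U$ be one of them, and let $y$ be the number of vertices outside $U$ that are adjacent to it. As $H$ is connected, $y\ge1$.

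The path meets $U$ in at most $y+1$ maximal subpaths, because all but the last are followed by distinct outside neighbors. Apply the induction hypothesis to the graph induced by each subpath. Degrees in $H$ are larger by at least $y$, so $U$ contributes at most $(y+1)(2\alpha)^{-y}\le\alpha^{-y}\le1/\alpha$ to the sum. This proves (3).

The average degree of $H$ is at most $2\beta$, so (3) and convexity give $r(2\alpha)^{-2\beta}\le1$.

If instead $H$ has distance to cograph at most $\alpha$, then $P$ splits into at most $\alpha$ single vertices and at most $\alpha+1$ subpaths that induce cographs. Applying (3) with modular-width at most $2$ to each piece gives $\sum_v4^{-\deg_Hv}\le2\alpha+1$. By convexity, $r\,4^{-2\beta}\le2\alpha+1$.

**(c)** Put $\sigma(H)=9c^4(|V(H)|+|E(H)|)$. We show by induction on $h$ that every graph $H$ with a Hamiltonian path and a tree-model of depth $h$ with $c$ colors satisfies

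$$
|V(H)|\le\sigma(H)^{1-2^{-h}}. \tag{4}
$$

For $h=0$, there is only one vertex. For $h\ge1$, orient the path and cut the $z$ edges whose ends lie in different subtrees of the root. Among them choose $q\ge z/c^2$ edges $u_1v_1,\dots,u_qv_q$ with the same ordered pair of colors. Then $u_i$ is adjacent to $v_j$ whenever they lie in different subtrees.

Suppose a subtree $B$ contains $a_B$ of the vertices $u_i$ and $b_B$ of the vertices $v_j$. Then $a_B+b_B\le q$, and these sums add up to $2q$. Hence the number of pairs $(i,j)$ with $u_i$ and $v_j$ in a common subtree is

$$
\sum_Ba_Bb_B\le\frac14\sum_B(a_B+b_B)^2\le\frac{q^2}{2}.
$$

Each remaining pair gives an edge, and each edge arises at most twice, so $|E(H)|\ge q^2/4$. The number of pieces of the path is therefore

$$
\ell=z+1\le2c^2\sqrt{|E(H)|}+1\le\sigma(H)^{1/2}.
$$

The pieces induce disjoint graphs $H_1,\dots,H_\ell$, each with a Hamiltonian path and a tree-model of depth $h-1$. With $\gamma=1-2^{-(h-1)}$, induction and concavity give

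$$
|V(H)|\le\sum_{j=1}^{\ell}\sigma(H_j)^\gamma\le\ell^{1-\gamma}\sigma(H)^\gamma\le\sigma(H)^{(1+\gamma)/2},
$$

which is (4). Substituting $h=\alpha$ and $\sigma(H)\le9c^4(\beta+1)r$ yields $r^{2^{-\alpha}}\le9c^4(\beta+1)$, as required. ∎
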